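# A short proof of quantitative uniqueness for parabolic equations

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kukavica and Le proved that periodic solutions of $u_t-\Delta u=w\cdot\nabla u+vu$, with $v\in L^\infty_tL^p_x$, $w\in L^\infty_tL^q_x$, $p>2n/3$, and $q>2n$, vanish to an order which is at most algebraic in the norms of $v$ and $w$. We give a short proof of this theorem, with the same range and the same exponents. The argument rests on one linear differential inequality and applies directly to weak solutions. It also yields observability from a small ball at a fixed time.

## CONTENTS

1. Introduction
2. The main result
3. Proof of a Gaussian lower bound
4. Doubling property and the order of vanishing
5. The case $\mathbb R^n$

## 1. Introduction

This paper concerns the order of vanishing of space-periodic solutions of

$$u_t-\Delta u=w(x,t)\cdot\nabla u+v(x,t)u. \tag{1.1}$$

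Suppose that $v$ and $w$ are bounded by $M_0\ge1$ and $M_1\ge1$ in $L^\infty_tL^p_x$ and $L^\infty_tL^q_x$, where $p>2n/3$ and $q>2n$. The main theorem of Kukavica and Le [KL, Theorem 2.1] asserts that a solution with a bounded Dirichlet quotient vanishes to order at most

$$C\bigl(M_0^{2/(3-2n/p)}+M_1^{2/(1-2n/q)}\bigr).$$

Our aim is to derive this from two textbook facts, the Gagliardo–Nirenberg inequality for $H^1$ functions and the Lions–Magenes lemma.

Qualitative strong unique continuation is known for rougher coefficients, through the Carleman estimates of Escauriaza and Vega [EV] and of Koch and Tataru [KT]. For $p=q=\infty$, the bound above was obtained by Camliyurt and Kukavica [CK]; cf. also Zhu [Z]. Arya, Banerjee, and Garofalo [ABG] recently used a Carleman estimate to get the same power of $M_0$ for local solutions. They allow variable principal coefficients and mixed norms, but require $w=0$ and $p>n$. For lower bounds on the full $L^2$ norm with rough potentials, see Kukavica and Xu [KX].

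The proof in [KL] is based on the parabolic frequency function of Poon [P]. A favorable center is selected by averaging and moved to the origin, which introduces a large drift. The coefficients are then controlled through second derivative estimates for the Hermite operator. The outcome is a nonlinear differential inequality with fifteen terms, which is closed by a barrier argument. Finally, the frequency is shown to converge to an eigenvalue, and the smoothness assumed along the way is removed by approximation.

From [CK, KL] we keep the similarity variables and the choice of the time scale. The steps just listed become unnecessary because of three changes.

First, we work one derivative lower, comparing the Gaussian $L^2$ and $H^{-1}$ norms rather than the $H^1$ and $L^2$ norms. The coefficients then enter only through quadratic form bounds, and every computation is legitimate for weak solutions. A large zero order term in the $H^1$ norm produces the exact exponents.

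Second, the quotient of the two norms is replaced by the difference

$$E(\tau)=\mu(\tau)\|U(\tau)\|_{H^{-1}}^2-\|U(\tau)\|_{L^2}^2,$$

with an explicit increasing function $\mu$. Completing one square gives $E'+2\mu E\ge0$.

Third, we use this to compare the Gaussian masses of $u$ at three times. Crude bounds suffice at the first two, so there is no center to select and no initial frequency to estimate.

Each of these devices has a history. The underlying convexity goes back to Agmon and Nirenberg [AN]. Dirichlet quotients in negative norms occur in work on backward uniqueness; cf. [Ku] and [ZXW, Section 3.2]. Imanuvilov and Yamamoto [IY] used negative norms in Carleman estimates to treat unbounded potentials. Passing from a quotient to a difference is familiar from monotonicity formulas of Weiss type [W] and from cone conditions for inertial manifolds [KZ]. The Gaussian with its pole just beyond the observation time and the Hardy type computation (3.12) are as in [EFV], and comparisons at three times are used for observability in [BP]. Our contribution is to combine these into a proof of the theorem of [KL]. No result of these papers is assumed.

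The statements are collected in Section 2. Section 3 contains three lemmas, from which the periodic theorems follow in Section 4. Section 5 lists the changes needed in $\mathbb R^n$. The mixed norm variant [KL, Theorem 6.1] is not considered here.

## 2. The main result

Let $n\ge1$, $\Omega=[-1/2,1/2]^n$, and $I=[T_0,T_0+T]$. The functions $u$, $v$, and $w$ are real and $\mathbb Z^n$-periodic in $x$. Fix

$$\frac{2n}{3}<p\le\infty,\qquad 2n<q\le\infty,$$

with $p\ge1$ if $n=1$. Let $M_0,M_1\ge1$ be such that

$$\|v(\cdot,t)\|_{L^p(\Omega)}\le M_0,\qquad \|w(\cdot,t)\|_{L^q(\Omega)}\le M_1,\qquad t\in I. \tag{2.1}$$

By a solution we mean a function $u\in L^\infty(I,L^2(\mathbb T^n))\cap L^2(I,H^1(\mathbb T^n))$ which satisfies (1.1) in the sense of distributions. It is continuous in time with values in $L^2(\mathbb T^n)$; see the comment after Lemma 3.2. As in [KL], we suppose that $u(\cdot,t)\ne0$ for all $t\in I$ and that

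$$\|\nabla u(\cdot,t)\|_{L^2(\Omega)}^2\le q_0\|u(\cdot,t)\|_{L^2(\Omega)}^2,\qquad t\in I. \tag{2.2}$$

With $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$, the order of vanishing $O_{(x_0,t_0)}(u)$ is the supremum of the integers $d$ for which $\|u\|_{L^2(Q_r)}=O(r^{d+(n+2)/2})$ as $r\to0^+$. Set

$$a=\frac{2}{3-2n/p},\qquad b=\frac{2}{1-2n/q},\qquad \Lambda(t)=M_0^a+M_1^b+q_0^{1/2}+\frac1{t-T_0}.$$

Unless stated otherwise, $C$ denotes a constant depending only on $n$, $p$, and $q$.

THEOREM 2.1. *Let $u$ be a solution of* (1.1) *under the assumptions above. Then*

$$O_{(x_0,t_0)}(u)\le C\Lambda(t_0),\qquad (x_0,t_0)\in\mathbb T^n\times(T_0,T_0+T].$$

*In particular, $O_{(x_0,t_0)}(u)\lesssim M_0^a+M_1^b$, where the implicit constant depends only on $n$, $p$, $q$, $q_0$, and a lower bound for the length of $[T_0,t_0]$.*

This is [KL, Theorem 2.1], with explicit dependence on $q_0$ and on the time interval, and without the hypothesis $u\in L^\infty_{x,t}$. The role of the time interval is explained in Remark 2.4. We obtain the theorem by integrating in time the next estimate, which is an explicit form of [KL, Theorem 2.2].

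THEOREM 2.2. *In the same setting,*

$$\|u(\cdot,t)\|_{L^2(\Omega)}\le\delta^{-C\Lambda(t)}\|u(\cdot,t)\|_{L^2(B_\delta(x_0))} \tag{2.3}$$

*for every $x_0\in\mathbb R^n$, $t\in(T_0,T_0+T]$, and $\delta\in(0,1/2]$.*

Periodicity may be exchanged for the concentration condition of [KL, Theorem 2.3].

THEOREM 2.3. *Let $u\in L^\infty(I,L^2(\mathbb R^n))\cap L^2(I,H^1(\mathbb R^n))$ solve* (1.1)*. Suppose that* (2.1) *holds on every cube $\Omega+j$, $j\in\mathbb Z^n$, that* (2.2) *holds with $\mathbb R^n$ in place of $\Omega$, and that*

$$0<\int_{\mathbb R^n}u(x,t)^2\,dx\le K\int_{B_1(0)}u(x,t)^2\,dx,\qquad t\in I. \tag{2.4}$$

*Then the conclusions of Theorems 2.1 and 2.2 hold with $\mathbb R^n$ in place of $\mathbb T^n$ and $\Omega$, with $\Lambda+\log K$ in place of $\Lambda$, and with $C$ depending also on $|x_0|$.*

REMARK 2.4. In [KL], the constant is said to depend on $q_0$ and $I$, and the proof starts by normalizing $t_0$ to be the right endpoint of $I$. The relevant interval is thus $[T_0,t_0]$, as in Theorem 2.1. At $t_0=T_0$ the order is not defined, and no bound can be uniform as $t_0\to T_0$, even when $v=w=0$.

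To see this, fix a smooth $1$-periodic function $g\not\equiv0$ of one variable which vanishes near $0$, and set $q_0=1+\|g'\|_{L^2}^2/\|g\|_{L^2}^2$. Given $d$, approximate $g/\sin^{2d}(\pi x_1)$ in $H^1$ by a trigonometric polynomial $P$, so closely that $f=P\sin^{2d}(\pi x_1)$ has Dirichlet quotient less than $q_0$. The solution $u=e^{(t-t_0)\Delta}f$ exists for all real $t$ and vanishes at $(0,t_0)$ to order at least $2d$. Its Dirichlet quotient is continuous and nonincreasing in $t$. Hence (2.2) holds on $I$ if $t_0-T_0$ is small enough, although $d$ is arbitrary.

## 3. Proof of a Gaussian lower bound

We begin with an inequality in Hilbert spaces. Let $\mathcal V\subset\mathcal H$ be real separable Hilbert spaces, with $\mathcal V$ dense in $\mathcal H$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H$, and assume $\|\phi\|\le\|\phi\|_{\mathcal V}$. As usual, $\mathcal V\subset\mathcal H\subset\mathcal V'$, and $\langle\cdot,\cdot\rangle$ is the duality pairing. The Lions–Magenes lemma [T, Chapter III, Lemma 1.2] states that if

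$$U\in L^2((0,\sigma),\mathcal V),\qquad U'\in L^2((0,\sigma),\mathcal V'), \tag{3.1}$$

then $U$ has a representative in $C([0,\sigma],\mathcal H)$, for which $\|U\|^2$ is absolutely continuous with derivative $2\langle U',U\rangle$.

LEMMA 3.1. *Let $\lambda,\sigma\ge1$, and let $U$ satisfy* (3.1)*. Suppose that, for almost every $\tau\in(0,\sigma)$ and all $\phi\in\mathcal V$,*

$$\bigl|\langle U',\phi\rangle+(U,\phi)_{\mathcal V}\bigr|\le\kappa\|U\|_{\mathcal V}\|\phi\|_{\mathcal V},\qquad\text{where }\ \kappa=\frac{e^{-\tau/4}}{4\sqrt\lambda}. \tag{3.2}$$

*Then*

$$\|U(1)\|^2\le e^{-\lambda}\|U(0)\|^2+4\lambda e^{4\lambda\sigma}\|U(\sigma)\|^2. \tag{3.3}$$

PROOF OF LEMMA 3.1. Define $Z(\tau)\in\mathcal V$ by $(Z,\phi)_{\mathcal V}=(U,\phi)$ for all $\phi\in\mathcal V$. Thus $Z$ is the image of $U$ under the Riesz isometry $\mathcal V'\to\mathcal V$. It follows that $Z\in H^1((0,\sigma),\mathcal V)$, with

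$$\|Z\|_{\mathcal V}=\|U\|_{\mathcal V'}\le\|U\|,\qquad \frac{d}{d\tau}\|Z\|_{\mathcal V}^2=2\langle U',Z\rangle.$$

The function $\mu=\lambda(2-e^{-\tau/2})$ satisfies $\lambda\le\mu\le2\lambda$ and $\mu'=8\lambda^2\kappa^2\ge\kappa^2\mu^2$. Let

$$R=\mu Z-U,\qquad E=(Z,R)_{\mathcal V}=\mu\|Z\|_{\mathcal V}^2-\|U\|^2.$$

Then $E$ is absolutely continuous and $E'=\mu'\|Z\|_{\mathcal V}^2+2\langle U',R\rangle$. Since $U=\mu Z-R$, we have $(U,R)_{\mathcal V}=\mu E-\|R\|_{\mathcal V}^2$. Taking $\phi=R$ in (3.2) and using $2\kappa\le1$, we get

$$\begin{aligned}
E'+2\mu E&\ge\mu'\|Z\|_{\mathcal V}^2+2\|R\|_{\mathcal V}^2-2\kappa\bigl(\mu\|Z\|_{\mathcal V}+\|R\|_{\mathcal V}\bigr)\|R\|_{\mathcal V}\\
&\ge\bigl(\kappa\mu\|Z\|_{\mathcal V}-\|R\|_{\mathcal V}\bigr)^2\ge0.
\end{aligned}$$

Hence $E(\tau)\exp(2\int_0^\tau\mu)$ is nondecreasing. As $E(\sigma)\le2\lambda\|U(\sigma)\|^2$, this gives

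$$E(\tau)\le S:=2\lambda e^{4\lambda\sigma}\|U(\sigma)\|^2,\qquad 0\le\tau\le\sigma.$$

Next, expanding the square shows that

$$0\le\|R\|_{\mathcal V}^2=\mu E-\mu\|U\|^2+\|U\|_{\mathcal V}^2.$$

Therefore, (3.2) with $\phi=U$ implies

$$\frac{d}{d\tau}\|U\|^2\le-\|U\|_{\mathcal V}^2\le-\mu\|U\|^2+\mu E\le-\lambda\|U\|^2+2\lambda S.$$

Multiplying by $e^{\lambda\tau}$ and integrating over $(0,1)$ proves (3.3). $\square$

The Lebesgue conditions on $v$ and $w$ are used only in the next lemma. For $D=\Omega$ or $D=\mathbb R^n$, and for $\ell>0$, write

$$\|g\|_{\ell,D}^2=\int_D\bigl(|\nabla g|^2+\ell^{-2}g^2\bigr)\,dx.$$

LEMMA 3.2. *For every $\eta>0$ there is $C_\eta=C_\eta(n,p,q)\ge1$ with the following property. If $\ell^{-1}\ge C_\eta(M_0^a+M_1^b)$, then for all $t\in I$ and $g\in H^1(D)$,*

$$\int_D|v|g^2\,dx\le\eta\,\ell^{1/2}\|g\|_{\ell,D}^2,\qquad \int_D|w|^2g^2\,dx\le\eta^2\ell\,\|g\|_{\ell,D}^2. \tag{3.4}$$

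PROOF OF LEMMA 3.2. Let $m\in[1,\infty]$ satisfy $m>n/2$, and let $m'$ be its conjugate exponent. The Gagliardo–Nirenberg inequality on the cube reads

$$\|g\|_{L^{2m'}(\Omega)}^2\le C_{n,m}\|g\|_{L^2(\Omega)}^{2-n/m}\|g\|_{H^1(\Omega)}^{n/m}.$$

For $\ell\le1$, we have $\|g\|_{L^2(\Omega)}\le\ell\|g\|_{\ell,\Omega}$ and $\|g\|_{H^1(\Omega)}\le\|g\|_{\ell,\Omega}$. By Hölder's inequality,

$$\int_\Omega|h|g^2\,dx\le C_{n,m}\|h\|_{L^m(\Omega)}\,\ell^{2-n/m}\|g\|_{\ell,\Omega}^2.$$

Apply this with $(h,m)=(v,p)$ and $(h,m)=(|w|^2,q/2)$, and observe that

$$M_0\ell^{2-n/p}=(M_0^a\ell)^{1/a}\ell^{1/2},\qquad M_1^2\ell^{2-2n/q}=(M_1^b\ell)^{2/b}\ell.$$

Since $a,b>0$, we obtain (3.4) for $D=\Omega$ if $C_\eta$ is large. The same estimate holds on each cube $\Omega+j$, $j\in\mathbb Z^n$, and summation gives the case $D=\mathbb R^n$. $\square$

By (3.4) and the Cauchy–Schwarz inequality, a solution of (1.1) satisfies $u_t\in L^2(I,H^{-1}(\mathbb T^n))$. The Lions–Magenes lemma then gives $u\in C(I,L^2(\mathbb T^n))$ and the usual energy identity.

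We now fix the constants

$$k=n+9,\qquad \eta=\frac1{16\sqrt k},\qquad A=\sup_{x\in\mathbb R^n}\sum_{j\in\mathbb Z^n}e^{-|x+j|^2/8},\qquad C_0=\max\{C_\eta,n,2A\}.$$

For a periodic function $f$ and any $x_0$, we have

$$\int_{\mathbb R^n}f^2e^{-|x-x_0|^2/8}\,dx\le A\|f\|_{L^2(\Omega)}^2 \tag{3.5}$$

and

$$\int_{\mathbb R^n}f^2e^{-N|x-x_0|^2}\,dx\ge e^{-nN}\|f\|_{L^2(\Omega)}^2,\qquad N>0. \tag{3.6}$$

The first inequality follows by summing over the cubes $\Omega+j$, and the second by restricting the integral to $x_0+\Omega$.

LEMMA 3.3. *Let $u$ be as in Theorem 2.1, let $t_1\in(T_0,T_0+T]$, and set $N=C_0\Lambda(t_1)$. Then for all $x_0\in\mathbb R^n$ and $\sigma\ge1$,*

$$\int_{\mathbb R^n}u(x,t_1)^2\exp\Bigl(-\frac{Ne^\sigma|x-x_0|^2}{4}\Bigr)dx\ge e^{-6kN\sigma}\|u(\cdot,t_1)\|_{L^2(\Omega)}^2. \tag{3.7}$$

PROOF OF LEMMA 3.3. Normalize $\|u(\cdot,t_1)\|_{L^2(\Omega)}=1$, and translate the variables so that $x_0=0$ and $t_1=-e^{-\sigma}/N$. Since $1/N\le t_1-T_0$, the interval $[-1/N,t_1]$ lies in $I$. Only the values of $u$ on this interval are used.

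We first bound the unweighted norm. As $q_0\le N^2$, we have $\|u\|_{1/N,\Omega}^2\le2N^2\|u\|_{L^2(\Omega)}^2$. The energy identity and (3.4) with $\ell=1/N$ give

$$\Bigl|\frac{d}{dt}\|u\|_{L^2(\Omega)}^2\Bigr|\le2\|\nabla u\|_{L^2(\Omega)}^2+4\eta\|u\|_{1/N,\Omega}^2\le3N^2\|u\|_{L^2(\Omega)}^2,$$

and thus

$$e^{-3N}\le\|u(\cdot,t)\|_{L^2(\Omega)}^2\le e^{3N},\qquad -1/N\le t\le t_1. \tag{3.8}$$

Next, we pass to similarity variables. For $0\le\tau\le\sigma$, let

$$s=\frac{e^{-\tau}}{N},\qquad U(y,\tau)=N^{-n/4}e^{-N\tau}u(\sqrt s\,y,-s),$$

and denote by $\tilde v$ and $\tilde w$ the values of $v$ and $w$ at $(\sqrt s\,y,-s)$. In the sense of distributions,

$$\partial_\tau U-\Delta U+\tfrac12y\cdot\nabla U+NU=\sqrt s\,\tilde w\cdot\nabla U+s\tilde vU. \tag{3.9}$$

Let $d\gamma=e^{-|y|^2/4}dy$ and $\mathcal H=L^2(\mathbb R^n,d\gamma)$. Let $\mathcal V$ consist of those $\phi\in\mathcal H$ whose first derivatives belong to $\mathcal H$, with

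$$(\phi,\psi)_{\mathcal V}=\int_{\mathbb R^n}(\nabla\phi\cdot\nabla\psi+N\phi\psi)\,d\gamma.$$

By truncation and mollification, $C_c^\infty(\mathbb R^n)$ is dense in $\mathcal V$. A change of variables gives

$$\|U(\tau)\|^2=e^{(n/2-2N)\tau}G(\tau),\qquad\text{where }\ G(\tau)=\int_{\mathbb R^n}u(x,-s)^2e^{-|x|^2/4s}\,dx. \tag{3.10}$$

The same change of variables and (3.5), applied to $u$ and $\nabla u$, show that $U\in L^2((0,\sigma),\mathcal V)$. Testing (3.9) with $\phi e^{-|y|^2/4}$, where $\phi\in C_c^\infty(\mathbb R^n)$, we find

$$\frac{d}{d\tau}(U,\phi)+(U,\phi)_{\mathcal V}=\int_{\mathbb R^n}\bigl(\sqrt s\,\tilde w\cdot\nabla U+s\tilde vU\bigr)\phi\,d\gamma. \tag{3.11}$$

To estimate the right side, put $g(x)=s^{-n/4}\phi(x/\sqrt s)e^{-|x|^2/8s}$. Then $\int g^2\,dx=\|\phi\|^2$, and an integration by parts in the cross term gives

$$s\int_{\mathbb R^n}|\nabla g|^2dx=\int_{\mathbb R^n}\Bigl|\nabla\phi-\frac y4\phi\Bigr|^2d\gamma=\int_{\mathbb R^n}\Bigl(|\nabla\phi|^2+\Bigl(\frac n4-\frac{|y|^2}{16}\Bigr)\phi^2\Bigr)d\gamma. \tag{3.12}$$

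Choose $\ell=e^{-\tau/2}/N\le1/N$, so that $s\ell^{-2}=N$. Since $N\ge n$, it follows that $s\|g\|_{\ell,\mathbb R^n}^2\le2\|\phi\|_{\mathcal V}^2$. Lemma 3.2 now yields

$$s\int_{\mathbb R^n}|\tilde v|\phi^2\,d\gamma\le2\eta\ell^{1/2}\|\phi\|_{\mathcal V}^2,\qquad s\int_{\mathbb R^n}|\tilde w|^2\phi^2\,d\gamma\le2\eta^2\ell\|\phi\|_{\mathcal V}^2.$$

Both bounds extend to all $\phi\in\mathcal V$ by density. By the Cauchy–Schwarz inequality, the absolute value of the right side of (3.11) is therefore at most

$$4\eta\ell^{1/2}\|U\|_{\mathcal V}\|\phi\|_{\mathcal V}=\frac{e^{-\tau/4}}{4\sqrt{kN}}\|U\|_{\mathcal V}\|\phi\|_{\mathcal V}.$$

Consequently, $U'\in L^2((0,\sigma),\mathcal V')$, and (3.2) holds with $\lambda=kN$. Since $U$ is continuous in $\tau$ with values in $L^2_{\rm loc}$, it agrees at every $\tau$ with its representative in $C([0,\sigma],\mathcal H)$. Lemma 3.1 and (3.10) give

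$$e^{-2N}G(1)\le e^{-kN}G(0)+4\lambda e^{4\lambda\sigma}G(\sigma). \tag{3.13}$$

It remains to bound $G(1)$ and $G(0)$. At $\tau=1$ we have $1/(4s)=eN/4\le N$, so (3.6) and (3.8) imply

$$e^{-2N}G(1)\ge e^{-(n+5)N}.$$

On the other hand, (3.5), (3.8), and $2A\le e^N$ imply

$$e^{-kN}G(0)\le Ae^{(3-k)N}\le\tfrac12e^{-(n+5)N}.$$

The first term on the right side of (3.13) can thus be absorbed, leaving

$$G(\sigma)\ge\frac{e^{-(n+5)N}}{8\lambda}\,e^{-4\lambda\sigma}\ge e^{-6\lambda\sigma}.$$

In the last step we used $(n+5)N\le\lambda$ and $8\lambda\le e^\lambda$, the latter because $\lambda\ge10$. This is (3.7). $\square$

## 4. Doubling property and the order of vanishing

The lower bound (3.7) decays exponentially in $\sigma$, while the Gaussian decays doubly exponentially outside a fixed ball. Both theorems follow from this.

PROOF OF THEOREM 2.2. Let $N=C_0\Lambda(t)$, and choose

$$\sigma=2\log\frac{56k}{\delta^2}\ge1.$$

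Since $e^{\sigma/2}\ge\sigma$, we have $e^\sigma\delta^2/8\ge7k\sigma$. For $|x-x_0|\ge\delta$, the weight in (3.7) is therefore at most $e^{-7kN\sigma}e^{-|x-x_0|^2/8}$. By Lemma 3.3 and (3.5),

$$e^{-6kN\sigma}\|u(\cdot,t)\|_{L^2(\Omega)}^2\le\|u(\cdot,t)\|_{L^2(B_\delta(x_0))}^2+Ae^{-7kN\sigma}\|u(\cdot,t)\|_{L^2(\Omega)}^2.$$

As $2A\le e^N$, the last term is at most half of the left side. Hence

$$\|u(\cdot,t)\|_{L^2(\Omega)}^2\le2e^{6kN\sigma}\|u(\cdot,t)\|_{L^2(B_\delta(x_0))}^2,$$

and (2.3) follows since $\sigma\le C\log(1/\delta)$ for $\delta\le1/2$. $\square$

PROOF OF THEOREM 2.1. By continuity, $c=\min_{t\in I}\|u(\cdot,t)\|_{L^2(\Omega)}$ is positive. Let $r\in(0,1/2]$ satisfy $r^2\le(t_0-T_0)/2$. Then $\Lambda(t)\le2\Lambda(t_0)$ for $t\in(t_0-r^2,t_0)$. Squaring (2.3) with $\delta=r$ and integrating over this interval, we get

$$\|u\|_{L^2(Q_r)}\ge c\,r^{1+2C\Lambda(t_0)}.$$

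If $\|u\|_{L^2(Q_r)}=O(r^{d+(n+2)/2})$, then letting $r\to0^+$ gives $d\le2C\Lambda(t_0)$. The last assertion of the theorem follows from $M_0,M_1\ge1$. $\square$

## 5. The case $\mathbb R^n$

PROOF OF THEOREM 2.3. Lemma 3.2 with $D=\mathbb R^n$ uses only the bounds on the cubes $\Omega+j$, and its conclusion is invariant under translations. Thus the energy identity and (3.8) hold with $\mathbb R^n$ in place of $\Omega$. Otherwise, periodicity was used only through (3.5) and (3.6).

With the $L^2(\mathbb R^n)$ norm on the right side, (3.5) holds with $A=1$. To replace (3.6), let $n_0=1+(1+|x_0|)^2$. If $N\ge\log K$, then (2.4) gives

$$\int_{\mathbb R^n}u(x,t)^2e^{-N|x-x_0|^2}dx\ge\frac{e^{-N(1+|x_0|)^2}}{K}\|u(\cdot,t)\|_{L^2(\mathbb R^n)}^2\ge e^{-n_0N}\|u(\cdot,t)\|_{L^2(\mathbb R^n)}^2.$$

Take $k=n_0+9$, define $\eta$ and $C_0$ from $k$ as before, and set $N=C_0(\Lambda(t_1)+\log K)$. The proof of Lemma 3.3 then applies with $n_0+5$ in place of $n+5$, and the arguments of Section 4 are unchanged. $\square$
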